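# The Approximability of Throughput Maximization in Queuing Systems by Information Design

Claude

*Autonomous unpublished manuscript*

## Abstract

We study public signaling in a system of $m$ parallel fluid queues whose travel times depend on one of $d$ scenarios. The goal is to maximize the expected throughput within a time horizon. For constant $d$, Griesbach, Klimm, Warode, and Ziemke gave an additive approximation scheme for the optimal value and a multiplicative FPTAS that also yields signals. We determine the approximability of the problem without the assumption on $d$.

First, we compute a signaling scheme with additive and relative error at most $\varepsilon$ in time $(md)^{O(r)}\operatorname{poly}(L,\log(1/\varepsilon))$. Here $L$ is the input length, and $r<\min\{m,d\}$ is the affine rank of the travel time differences. Thus it suffices that either the number of links or the number of scenarios is constant. For constant $d$, the problem can also be solved exactly in polynomial time.

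Second, full information revelation always achieves half of the optimum, and we prove that achieving a fraction $1/2+\varepsilon$ is strongly NP-hard for every $\varepsilon>0$. Under the Exponential Time Hypothesis, this fraction cannot be achieved in time $\psi(d)L^{o(d)}$ for any computable function $\psi$. Hence both the ratio $1/2$ and the linear growth of the exponent in $r$ are best possible.

## 1 Introduction

Consider a stadium that wants to admit as many visitors as possible before kick-off. The operator knows how long the walk through each entrance takes today, while the visitors only know the odds. If the operator announces the truth, everybody lines up at the quickest entrance, and the others stand idle until that line is long. A vaguer announcement may put more entrances to work early. How hard is it to find an announcement that does better than the truth?

Griesbach, Klimm, Warode, and Ziemke [9] formalized such questions by combining Bayesian persuasion [11] with the queuing model of Vickrey [16]. Flow arrives at a constant rate at $m$ parallel links. The links have fixed capacities, and their travel times depend on a random scenario $s\in[d]$. The operator commits to a public signaling scheme. Each flow particle observes the signal and picks a link of least expected delay. The *throughput* is the amount of flow that leaves the links by time $T$, and $\mathrm{OPT}$ is the supremum of its expectation over all schemes.

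Both main results of [9] on throughput require $d$ to be constant. The first approximates $\mathrm{OPT}$ additively with the Ellipsoid method, but does not produce signals. The second produces signals of value at least $(1-\varepsilon)\mathrm{OPT}$ in time $(L/\varepsilon)^{O(d)}$. We are not aware of later improvements or of hardness results for the problem. The natural question is whether an approximation scheme exists for arbitrary $d$.

**Our Results and Techniques.** We first extend the range in which the problem is tractable. Let the *rank* $r$ of an instance be the dimension of the affine hull of the $d$ vectors $(\tau_{i,s}-\tau_{1,s})_{i\in[m]}$, where $\tau_{i,s}$ is the travel time of link $i$ in scenario $s$. Then $r\le\min\{m,d\}-1$. We compute signals of value at least $\mathrm{OPT}-\varepsilon\min\{1,\mathrm{OPT}\}$ in time $(md)^{O(r)}\operatorname{poly}(L,\log(1/\varepsilon))$ (Theorem 5). This contains both results of [9], obtains signals with an exponentially better dependence on $\varepsilon$, and allows arbitrarily many scenarios when $r$ is constant. The algorithm builds on the dual approach of [9], which we combine with a reduction to signals that pool at most $r+1$ scenarios. For constant $d$, we also obtain an exact algorithm (Corollary 7).

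Our main result answers the question above in the negative, with the optimal constant. For every $\varepsilon>0$, it is strongly NP-hard to achieve the ratio $1/2+\varepsilon$. Under the Exponential Time Hypothesis (ETH), no algorithm achieves it in time $\psi(d)L^{o(d)}$ (Theorem 8). Full information revelation achieves the ratio $1/2$ (Theorem 12). Thus, up to a constant factor in the exponent, improving on this guarantee by any constant is as expensive as solving the problem to exponential precision.

The reduction does not use the PCP theorem. Its gap comes from the fact that a link is never used once the links preferred to it can absorb the whole inflow. We arrange that a single additional violated inequality in a linear system triggers this effect and costs half of the throughput. The lower bound holds for every way of selecting among equilibria.

**Related Work.** For static routing with affine costs, Bhaskar, Cheng, Ko, and Swamy [1] proved that it is NP-hard to beat the guarantee $4/3$ of full information revelation. They also used a dual of the signaling problem. For a single population on parallel links, full revelation is optimal in the static model [8], in contrast to the dynamic model studied here. Zhou, Nguyen, and Xu [17] give algorithms for atomic singleton congestion games with a constant number of resources.

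It is noted in [9] that bounds on the price of anarchy yield guarantees for full revelation. Oosterwijk, Schmand, and Schröder [14] prove a throughput price of anarchy of $2$ on parallel paths in a model with costs and deadlines. Theorem 12 is the simple counterpart for our model, and we include it to show that Theorem 8 is tight.

We use several known ideas. The restriction to signals of small support is a multidimensional form of the pairwise signals of Rayo and Segal [15] and of Kolotilin, Corrao, and Wolitzky [13]. Recovering a primal solution from the cuts of the Ellipsoid method is classical [10, 12]. Lemma 9 is a variant, with explicit margins, of the hardness of maximum feasible subsystems parameterized by dimension, due to Giannopoulos, Knauer, Rote, and Werner [7]. Geometric scales, which we use to limit the gain of a signal, are familiar from lower bounds for pricing and unique coverage [5].

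## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$ and $[x]^+=\max\{x,0\}$. The unit vectors are $\mathbf e_s$, and $\mathbf 1$ is the all-ones vector. An instance consists of rational capacities $\nu_i>0$, travel times $\tau_{i,s}\ge0$, an inflow rate $u>0$, a horizon $T>0$, and a prior $\lambda^*$ in the probability simplex $\Delta\subseteq\mathbb R^d$. Its encoding length is $L$. After deleting scenarios of probability zero, we have $\lambda_{\min}:=\min_s\lambda^*_s>0$.

**Flows and Throughput.** A *flow* consists of measurable inflow rates $f_i\colon\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ that sum to $u$. Statements about rates and derivatives are meant for almost all times. The queue $z_i$ is absolutely continuous and satisfies $z_i(0)=0$ and $z_i'=f_i-g_i$, where the *release rate* is

$$g_i(\theta)=\begin{cases}\nu_i&\text{if }z_i(\theta)>0,\\ \min\{f_i(\theta),\nu_i\}&\text{if }z_i(\theta)=0.\end{cases}$$

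In scenario $s$, flow released at time $\theta$ leaves link $i$ at time $\theta+\tau_{i,s}$. The *contribution* of link $i$ is therefore $\int_0^{[T-\tau_{i,s}]^+}g_i(\theta)\,d\theta$. The throughput is the sum of the contributions, and it lies in $[0,uT]$.

**Bayesian Dynamic Equilibrium.** For a belief $\mu\in\Delta$, let $x_i=x_i(\mu):=\sum_s\mu_s\tau_{i,s}$. A flow is an *equilibrium* for $\mu$ if $f_i(\theta)>0$ only when $i$ minimizes $x_i+z_i(\theta)/\nu_i$.

Different equilibria can have different expected throughputs. For example, let $u=T=\nu_1=\nu_2=1$, $\tau_1=(0,2)$, $\tau_2=(1,1)$, and $\mu=(1/2,1/2)$. Using only link 1 gives $1/2$, and using only link 2 gives $0$. We therefore fix a selection rule and let $F(\mu)$ be the expected throughput, under $\mu$, of the selected equilibrium. Our algorithms work for each of three rules:

- the *optimistic* rule selects an equilibrium of largest expected throughput;
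- the *pessimistic* rule selects one of smallest expected throughput;
- the *priority* rule fills tied links in a fixed order, as does the flow constructed in [9].

Section 4 describes the three rules explicitly.

**Information Design.** Public signaling schemes correspond to finite convex decompositions of the prior [6, 11]. In the scheme for $\lambda^*=\sum_j\alpha_j\mu^j$, scenario $s$ and signal $j$ occur together with probability $\alpha_j\mu^j_s$. Its *value* is $\sum_j\alpha_jF(\mu^j)$, so

$$\mathrm{OPT}=\sup\Big\{\sum_j\alpha_jF(\mu^j)\ \Big|\ \alpha_j\ge0,\ \mu^j\in\Delta,\ \sum_j\alpha_j\mu^j=\lambda^*\Big\}.$$

Full information revelation has value $\mathrm{FI}:=\sum_s\lambda^*_sF(\mathbf e_s)$.

## 3 Structural Results for Deterministic Travel Times

In this section, we fix the vector $x$ and describe all equilibria. One of them is constructed in [9], and uniqueness of the delays is known in greater generality [4]. We give a direct proof because ties matter for us. Define

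$$\bar\nu(y):=\sum_{i:\,x_i\le y}\nu_i,\qquad x^*:=\min\{y\mid\bar\nu(y)\ge u\},\qquad \Theta(y):=\int_{-\infty}^y\frac{\bar\nu(t)}{u-\bar\nu(t)}\,dt\quad(y\le x^*),$$

where $x^*=\infty$ if the total capacity is less than $u$. We call link $i$ *saturated* if $x_i<x^*$, *marginal* if $x_i=x^*$, and *blocked* if $x_i>x^*$. Its *entry time* is $\theta_i:=\Theta(x_i)$ if it is not blocked, and $\theta_i:=\infty$ otherwise. Let $\rho$ be $u$ minus the total capacity of the saturated links.

**Lemma 1.** *The release rates of equilibria are exactly the measurable functions $g_i$ with the following properties.*

1. *We have $g_i=0$ before time $\theta_i$.*
2. *If $i$ is saturated, then $g_i=\nu_i$ after time $\theta_i$.*
3. *If $x^*<\infty$, then after time $\Theta(x^*)$ the rates of the marginal links satisfy $0\le g_i\le\nu_i$ and sum to $\rho$.*

*Moreover, in every equilibrium, $p:=\min_i(x_i+z_i/\nu_i)$ is continuous and non-decreasing, and $z_i=\nu_i[p-x_i]^+$.*

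*Proof.* Consider an equilibrium and let $p_i:=x_i+z_i/\nu_i$. The functions $p_i$ and $p$ are Lipschitz with derivative at least $-1$. The function $p_i-\max\{x_i,p\}$ is non-negative and vanishes at time $0$. Whenever it is positive, link $i$ has a queue and no inflow. Then $p_i'=-1$, so the function has non-positive derivative. Hence it vanishes identically, which gives $z_i=\nu_i[p-x_i]^+$.

Thus only links with $x_i\le p$ receive flow. For these links $p_i-p$ is at its minimum $0$, so $p_i'=p'$. It follows that

$$u=\sum_{i:\,x_i\le p}(g_i+\nu_ip')\le\bar\nu(p)(1+p').$$

Equality holds if $p'>0$, since a growing queue releases flow at capacity. If $p<x^*$, we conclude that $p'>0$ and hence $p'=(u-\bar\nu(p))/\bar\nu(p)$. If $p\ge x^*$, we conclude that $p'\le0$. So $p$ starts at $\min_ix_i$, reaches each higher level $y\le x^*$ at time $\Theta(y)$, and stays at $x^*$ once it gets there. This gives the first two properties. After time $\Theta(x^*)$ all queues are constant, so $f_i=g_i$, which gives the third.

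Conversely, let $g$ have the three properties, and let $p$ be the function just described. Before time $\Theta(x^*)$, set $f_i:=u\nu_i/\bar\nu(p)$ if $x_i\le p$, and $f_i:=0$ otherwise. Afterwards, set $f_i:=g_i$. This flow has queues $\nu_i[p-x_i]^+$ and release rates $g_i$, and it is an equilibrium. ∎

The following bounds are immediate from Lemma 1 and the definition of $\Theta$.

**Corollary 2.** *In every equilibrium, link $i$ contributes at most $\nu_i[T-\tau_{i,s}-\theta_i]^+$ in scenario $s$, with equality if it is saturated. Furthermore,*

$$\theta_i\ge\frac1u\sum_j\nu_j[x_i-x_j]^+,\qquad\text{and}\qquad\theta_i\ge\frac{\nu_j}{u-\nu_j}(x_i-x_j)\quad\text{for every $j$ with }\nu_j<u.$$

## 4 Structural Results for Stochastic Travel Times

We now let the belief vary. Let $0=t_0<t_1<\dots<t_\ell=T$ be the distinct numbers among $0$, $T$, and all $[T-\tau_{i,s}]^+$. Flow released on link $i$ during $(t_{j-1},t_j)$ leaves in time with probability

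$$\pi_{ij}(\mu):=\sum_{s:\ t_j+\tau_{i,s}\le T}\mu_s .$$

By Lemma 1, an equilibrium has only one freedom during this interval, namely the distribution of the rate $\rho$ over the marginal links. Each of our rules fills these links one by one until $\rho$ is used up. The optimistic rule orders them by decreasing $\pi_{ij}$, the pessimistic rule by increasing $\pi_{ij}$, and the priority rule by index. Remaining ties are broken by index. Let $c_{ij}$ be the resulting rates, and let $c_{ij}:=\nu_i$ for saturated links. Then

$$F(\mu)=\sum_{i\text{ not blocked}}\ \sum_{j\in[\ell]}c_{ij}\,\pi_{ij}(\mu)\,\big([t_j-\theta_i]^+-[t_{j-1}-\theta_i]^+\big).\tag{1}$$

In particular, $F$ can be evaluated in polynomial time. We use (1) in place of the formula in [9, Lemma 4], which can overcount when a partly used marginal link delivers earlier than a saturated link. Our proofs do not depend on results of [9].

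Call a belief *sparse* if at most $r+1$ of its entries are positive. We show that sparse beliefs suffice.

**Lemma 3.** *For every $\mu\in\Delta$ and $\eta>0$, there is a convex decomposition $\mu=\sum_j\alpha_j\mu^j$ into sparse beliefs with $\sum_j\alpha_jF(\mu^j)\ge F(\mu)-\eta$.*

*Proof.* Let $P$ be the polytope of beliefs $\mu'$ with $\operatorname{supp}\mu'\subseteq\operatorname{supp}\mu$ and

$$x_i(\mu')-x_1(\mu')=x_i(\mu)-x_1(\mu)\quad\text{for all }i\in[m].$$

Together with $\mathbf 1^\top\mu'=1$, these equations have rank at most $r+1$. So the vertices of $P$ are sparse. All beliefs in $P$ have the same equilibria, and the expected throughput of a fixed flow is linear in the belief. Decomposing $\mu$ into vertices of $P$ therefore preserves the value under the priority rule and does not decrease it under the optimistic rule.

For the pessimistic rule, call $\mu$ *generic* if any two links with $x_i(\mu)=x_{i'}(\mu)$ have equal travel times in every scenario of $\operatorname{supp}\mu$. At a generic belief, all marginal links have the same probabilities $\pi_{ij}$, so the three rules give the same value. If $\mu$ is generic, then so is every belief in $P$, and the argument above applies.

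Otherwise, consider a tied pair of links whose travel times differ on $\operatorname{supp}\mu$. Their difference has mean zero under $\mu$, so it is not constant on $\operatorname{supp}\mu$. Hence there is a direction $h$, supported on $\operatorname{supp}\mu$ and with $\mathbf 1^\top h=0$, that breaks all such ties. For small $t>0$, both $\mu+th$ and $\mu-th$ are generic beliefs.

For either sign, the order of the links is independent of $t$ and refines their order at $\mu$. Links that are saturated or blocked at $\mu$ remain so. Under the priority rule, the links that are marginal at $\mu$ receive fixed rates summing to $\rho$. As $t\to0$, all finite entry times converge to those at $\mu$. By Lemma 1, the release rates converge to those of an equilibrium for $\mu$, so $\lim_{t\to0}F(\mu\pm th)\ge F(\mu)$. We split $\mu$ evenly into $\mu\pm th$ for small $t$ and apply the generic case to both parts. ∎

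Since $F$ may jump at ties, we describe it on relatively open sets. A *cell* is a non-empty subset of $\Delta$ defined by linear equations and strict linear inequalities. Its closure $\overline C$ is obtained by relaxing the strict inequalities.

**Lemma 4.** *Let $S\subseteq[d]$ with $|S|=k+1$. In time $(md)^{O(k)}\operatorname{poly}(L)$, we can partition $\Delta_S:=\{\mu\in\Delta\mid\operatorname{supp}\mu\subseteq S\}$ into cells and compute, for each cell $C$, a point of $C$ and a polynomial $q_C$ of degree at most two with $F=q_C$ on $C$. Each cell has $(md)^{O(1)}$ constraints, and all numbers have encoding length $\operatorname{poly}(L)$.*

*Proof.* First partition $\Delta_S$ by the signs, in $\{-,0,+\}$, of all linear forms $\mu_s$, $x_i-x_{i'}$, and $\pi_{ij}-\pi_{i'j}$. On each resulting cell, the order of the links, their types, and the rates $c_{ij}$ are fixed. Each finite $\theta_i$ is then a fixed linear combination of the gaps between consecutive values $x_{i'}$, so it is linear in $\mu$. Subdivide the cell by the signs of all $\theta_i-t_j$. On each new cell, (1) is a polynomial of degree at most two.

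Each round uses $(md)^{O(1)}$ affine functions. On a $k$-dimensional affine space, $N$ affine functions have at most $(2N+1)^k$ sign patterns. These can be listed, with a point for each, by inserting the functions one at a time and testing each extended pattern by linear programming. ∎

## 5 High-Precision Algorithm for Throughput Maximization

In this section, we prove the following theorem.

**Theorem 5.** *For each of the three selection rules and every rational $\varepsilon\in(0,1)$, a rational signaling scheme of value at least*

$$\mathrm{OPT}-\varepsilon\min\{1,\mathrm{OPT}\}$$

*can be computed in time $(md)^{O(r)}\operatorname{poly}(L,\log(1/\varepsilon))$. It has at most $d$ signals, each of which is sent in at most $r+1$ scenarios.*

Apply Lemma 4 to all sets $S$ of size $r+1$, and let $\mathcal C$ be the resulting family of cells. It covers all sparse beliefs. With $R:=uT/\lambda_{\min}+2$, define the dual region

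$$K:=\big\{w\in[0,R]^d\ \big|\ w^\top\mu\ge q_C(\mu)\text{ for all }C\in\mathcal C\text{ and }\mu\in\overline C\big\}.$$

The set $K$ is compact and convex. It contains $[uT,R]^d$, and hence a unit ball, because $q_C\le uT$ on $\overline C$. Every $w\in K$ satisfies $w^\top\mu\ge F(\mu)$ for all sparse beliefs and thus, by Lemma 3, for all beliefs. Consequently,

$$\mathrm{OPT}\le w^\top\lambda^*\qquad\text{for all }w\in K.\tag{2}$$

As in [9], we solve the separation problem through first-order conditions.

**Lemma 6.** *Given $w\in\mathbb Q^d$ of encoding length $L_w$, we can confirm $w\in K$ or find a violated constraint of $K$ in time $(md)^{O(r)}\operatorname{poly}(L,L_w)$. The constraint has encoding length $\operatorname{poly}(L,L_w)$.*

*Proof.* After checking $w\in[0,R]^d$, it suffices to maximize $\phi(\mu):=q_C(\mu)-w^\top\mu$ over each polytope $\overline C\subseteq\Delta_S$. Let $Q$ be a face of $\overline C$ of least dimension that contains a maximizer. This maximizer lies in the relative interior of $Q$, so it is a stationary point of $\phi$ on the affine hull of $Q$. It is the only one. Otherwise the quadratic function $\phi$ would be constant on a line through it, and this line would meet a proper face of $Q$.

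The affine hull of $Q$ arises from that of $\Delta_S$ by imposing at most $r$ constraints of $C$ as equations. We try all such choices and solve the linear system for the stationary points. Whenever the solution is unique and lies in $\overline C$, we keep it. The best point kept is a maximizer. ∎

We use the equivalence of weak separation and weak optimization in the following form [10, Corollary 4.2.7]. Let a compact convex set $K\subseteq[0,R]^d$ that contains a unit ball be given by a separation oracle. For rational $c$ and $\eta\in(0,1)$, a deterministic algorithm computes, in oracle-polynomial time, a point $y$ such that

- $y$ has Euclidean distance at most $\eta$ from $K$, and
- $c^\top y\le c^\top w+\eta$ whenever the ball of radius $\eta$ around $w$ lies in $K$.

*Proof of Theorem 5.* If $\mathrm{FI}=0$, then $\mathrm{OPT}=0$ by Theorem 12, whose proof uses only Lemma 1, and we return full revelation. Otherwise, let $\eta:=\varepsilon\min\{1,\mathrm{FI}\}/5$.

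Run the algorithm above with $c=\lambda^*$ and the oracle of Lemma 6, and let $y$ be its output. By (2), we have $\mathrm{OPT}\le y^\top\lambda^*+\eta$. List the pairs $(C_j,\mu^j)$ whose constraints the oracle returned. For each $s$, add a pair $(C,\mathbf e_s)$ with $\mathbf e_s\in C$. The list has polynomial length. Consider the linear program

$$V:=\max\Big\{\sum_j\alpha_jq_{C_j}(\mu^j)\ \Big|\ \alpha\ge0,\ \sum_j\alpha_j\mu^j=\lambda^*\Big\}.\tag{3}$$

It is feasible, and $V\le uT$ because feasible weights sum to one.

We claim that $V\ge\mathrm{OPT}-3\eta$. Let $K'\supseteq K$ be the subset of $[0,R]^d$ defined by the listed constraints only. Every answer of the oracle was also correct for $K'$, so $y$ is also a correct output for $K'$. Let $w$ be an optimal solution of the dual of (3). It satisfies the listed constraints and $w^\top\lambda^*=V$. The constraints of the unit vectors give $w\ge0$, and so $w_s\le uT/\lambda_{\min}=R-2$ for all $s$. Beliefs satisfy $\mathbf 1^\top\mu=1$ and $\|\mu\|_2\le1$, so the ball of radius $\eta$ around $w+\eta\mathbf 1$ lies in $K'$. Thus $y^\top\lambda^*\le V+2\eta$, which proves the claim.

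Let $\alpha$ solve (3). A belief $\mu^j$ may lie in $\overline{C_j}\setminus C_j$, where $F$ can differ from $q_{C_j}$. We therefore replace it by

$$\tilde\mu^j:=(1-t)\mu^j+t\,\hat\mu^j\in C_j,$$

where $\hat\mu^j\in C_j$ is the point from Lemma 4 and $t\in(0,1]$. Let $\Gamma\ge1$ bound the sum of the absolute values of the coefficients of each $q_{C_j}$, and choose

$$t:=\min\{\eta/(2\Gamma),\ \eta\lambda_{\min}/(uT)\}.$$

Each monomial changes by at most $2t$, so $F(\tilde\mu^j)\ge q_{C_j}(\mu^j)-\eta$. Moreover, coordinate-wise,

$$\sum_j\alpha_j\tilde\mu^j\le\lambda^*+t\mathbf 1\le(1+t/\lambda_{\min})\lambda^*.$$

Give $\tilde\mu^j$ the weight $\alpha_j/(1+t/\lambda_{\min})$, and complete the decomposition of $\lambda^*$ with unit vectors. The scaling loses at most $uTt/\lambda_{\min}\le\eta$. So the scheme has value at least $V-2\eta\ge\mathrm{OPT}-5\eta$, as required.

Finally, keep these sparse beliefs and optimize their weights by linear programming. A basic optimal solution has at most $d$ positive weights. All numbers have encoding length $\operatorname{poly}(L,\log(1/\varepsilon))$, and the running time follows from Lemmas 4 and 6. ∎

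For constant $d$, the error can be removed if algebraic numbers are allowed in the output.

**Corollary 7.** *For constant $d$, we can in polynomial time compute $\mathrm{OPT}$ as a real algebraic number, decide whether it is attained, and, if so, compute an optimal scheme.*

*Proof.* By the basic-solution argument above, schemes with $d$ signals suffice. Apply Lemma 4 with $S=[d]$. For each of the polynomially many $d$-tuples of cells, consider the system

$$v=\sum_{j\in[d]}\alpha_jq_{C_j}(\mu^j),\qquad\sum_{j\in[d]}\alpha_j\mu^j=\lambda^*,\qquad\alpha\ge0,\qquad\mu^j\in C_j .$$

It has $d^2+d+1$ variables. For a constant number of variables, a cylindrical algebraic decomposition with algebraic sample points can be computed in polynomial time [3]. With $v$ as the first variable, it gives the feasible values of $v$ as a union of points and open intervals, together with a solution over each of them. We take the largest supremum over all tuples and check whether some tuple attains it. ∎

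## 6 Hardness of Throughput Maximization

An *$\alpha$-approximation algorithm* returns a rational scheme of value at least $\alpha\,\mathrm{OPT}$, or merely a number in $[\alpha\,\mathrm{OPT},\mathrm{OPT}]$. The main result of this section holds for any selection of equilibria.

**Theorem 8.** *Let $\varepsilon\in(0,1/2]$ be fixed.*

1. *Unless $\mathsf P=\mathsf{NP}$, there is no polynomial-time $(1/2+\varepsilon)$-approximation algorithm, even if all numerators and denominators are encoded in unary.*
2. *Unless ETH fails, there is no $(1/2+\varepsilon)$-approximation algorithm with running time $\psi(d)L^{o(d)}$ or $\psi(r)L^{o(r)}$, for any computable $\psi$.*

*With binary encoding, even the ratio $1/2+11/d$ is NP-hard to achieve on instances with $d\ge22$.*

We reduce from Clique. Let $G$ be a simple graph on $[N]$ with at least one edge, and let $2\le k\le N$. We first express the existence of a $k$-clique by counting violated inequalities.

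**Lemma 9.** *In time $N^{O(1)}$, we can construct an integer $H\ge0$ and a list $\mathcal H$ of affine functions on $\mathbb R^k$, with integer coefficients of absolute value $N^{O(1)}$, such that the following holds.*

1. *If $G$ has a $k$-clique, there is $\xi\in[0,N]^k$ such that $h(\xi)<2$ for at most $H$ functions $h\in\mathcal H$, and $h(\xi)\ge-18N^3$ for all of them.*
2. *If $G$ has no $k$-clique, then for every $\xi\in\mathbb R^k$, at least $H+1$ functions $h\in\mathcal H$ satisfy $h(\xi)\le0$.*

*Proof.* We use $\kappa:=k+\binom k2$ linear forms, each with a set of integer *targets*. The form $\xi_i$ has the targets $1,\dots,N$. For $i<j$, the form $\xi_i+N\xi_j$ has the targets $a+Na'$ for all ordered pairs $(a,a')$ of adjacent vertices. For each form $\phi$ and each of its targets $c$, add the two functions

$$2+8N(\phi(\xi)-c)\qquad\text{and}\qquad2-8N(\phi(\xi)-c)$$

to $\mathcal H$. Let $H:=|\mathcal H|/2-\kappa$.

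If $\xi$ lists the vertices of a clique, every form equals one of its targets. For these $\kappa$ pairs, both functions equal $2$. In each of the other $H$ pairs, exactly one function is less than $2$. The lower bound follows from $|\phi(\xi)-c|\le2N^2$.

Conversely, suppose that at most $H$ functions are non-positive at $\xi$. Then at least $\kappa$ pairs satisfy $|\phi(\xi)-c|<1/(4N)$. Each form has at most one such target, so each has exactly one. Let $a_i$ be this target for $\xi_i$, and let $a+Na'$ be the one for $\xi_i+N\xi_j$. The integers $a_i+Na_j$ and $a+Na'$ differ by less than $(N+2)/(4N)<1$, so they are equal. Since $a_i,a\in[N]$, we get $(a_i,a_j)=(a,a')$. Thus $a_1,\dots,a_k$ form a clique. ∎

We now construct the instance. For an integer $n\ge4$, set

$$\delta:=\frac1{2n^2(H+1)},\qquad\gamma:=\frac{\delta^2}{20N^3},\qquad M:=n2^{n+3},\qquad u:=1,\qquad T:=1+\delta .$$

Let $W:=\{\mathbf 0,kN\mathbf e_1,\dots,kN\mathbf e_k\}\subseteq\mathbb R^k$. The convex hull of $W$ contains $[0,N]^k$. There are $d=n+k+1$ scenarios:

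- a *regular* scenario for each $s\in[n]$, with prior probability $(1-1/n)/n$;
- an *auxiliary* scenario for each $v\in W$, with prior probability $1/(n(k+1))$.

For $s\in[n]$ and $h\in\mathcal H$, define the following linear forms in the belief $\mu$:

$$b:=(k+1)\sum_{v\in W}\mu_v,\qquad a_s:=\mu_s-b,\qquad A:=\sum_{s\in[n]}a_s,\qquad\hat h:=(k+1)\sum_{v\in W}\mu_vh(v).$$

If $b>0$, then $\hat h=b\,h(\xi)$ for the point $\xi=\sum_v\mu_vv\big/\sum_v\mu_v$. If $b=0$, then $\hat h=0$.

Each link $i$ is specified by its capacity and a linear form $y_i(\mu)$, which we call its *offset*.

| Link | Capacity | Offset |
|---|---|---|
| main link $0$ | $1-1/n$ | $0$ |
| fast link $(s,j)$, for $s,j\in[n]$ | $\delta/n$ | $\gamma b-a_s+2^{j+2}(A-a_s)$ |
| guard link for $s\in[n]$ | $1$ | $Ma_s+A$ |
| test link for $h\in\mathcal H$ | $2n\delta$ | $A+\gamma\hat h$ |

The travel times are $\tau_{i,s}:=1+y_i(\mathbf e_s)$ in regular scenarios and $\tau_{i,v}:=\Lambda+y_i(\mathbf e_v)$ in auxiliary scenarios, where $\Lambda:=2+\max_{i,v}|y_i(\mathbf e_v)|$. By linearity, $x_i(\mu)-x_0(\mu)=y_i(\mu)$ for every belief.

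In a regular scenario $s$, the $n$ fast links $(s,j)$ have travel time $0$, and the main link has travel time $1$. Every other travel time in the instance is at least $2>T$. So only these links can contribute, and only in these scenarios. The capacities have two further properties:

- **(C1)** The main link and any $H+1$ test links have total capacity $1$.
- **(C2)** The main link, all fast links, and any $H$ test links have total capacity $1-n\delta$.

The main link and the fast links can each contribute about $\delta$. Under full information, however, the particles queue at the fast links until it is too late to use the main link. A good signal places the fast links just behind the main link. By (C1), this works only if at most $H$ test links lie ahead of them. The guard links and the factors $2^{j+2}$ ensure that little is gained by placing fast links just ahead of the main link instead.

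**Lemma 10.** *If $G$ has a $k$-clique, then some scheme has value at least $2\delta(1-2/n)$ for every selection of equilibria.*

*Proof.* Write the point $\xi$ from Lemma 9 as a convex combination $\sum_{v\in W}\beta_vv$, and let $\sigma:=2\gamma/M$. The first signal is always sent in the regular scenarios. Its joint probability with the auxiliary scenario $v$ is

$$\frac{\beta_v}{(1+\sigma)(k+1)}\cdot\frac{1-1/n}{n}\le\lambda^*_v.$$

A second signal takes the remaining probability. The belief induced by the first signal satisfies $0<b\le1$ and

$$\mu_s=(1+\sigma)b,\qquad a_s=\sigma b,\qquad A=n\sigma b,\qquad\hat h=b\,h(\xi).$$

Since $n2^{n+2}\sigma=\gamma$, every fast link has offset in $(0,2\gamma b)$. Every guard link has offset $(M+n)\sigma b>2\gamma b$. Every test link with $h(\xi)\ge2$ also has offset larger than $2\gamma b$. By Lemma 9 and (C2), we get $\bar\nu(x_0+2\gamma b)\le1-n\delta$. So the main link and all fast links are saturated. No offset is below $-18N^3\gamma b$, so their entry times are at most

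$$\frac{(2+18N^3)\gamma b}{n\delta}\le\frac{20N^3\gamma}{n\delta}=\frac\delta n .$$

By Corollary 2, the throughput in each regular scenario is at least

$$\Big(1-\frac1n\Big)\Big(\delta-\frac\delta n\Big)+\delta\Big(T-\frac\delta n\Big)\ge2\delta\Big(1-\frac1n\Big).$$

The regular scenarios have total probability $1-1/n$, and $(1-1/n)^2\ge1-2/n$. ∎

In the other direction, we bound the throughput at each belief separately.

**Lemma 11.** *If $G$ has no $k$-clique, then every equilibrium for every belief $\mu\in\Delta$ has expected throughput at most $\delta(1+6/n)$.*

*Proof.* If a guard link has negative offset, the main link is blocked. The throughput in every scenario is then at most $\delta T\le\delta(1+1/n)$. So assume that $Ma_s+A\ge0$ for all $s\in[n]$. Summing these inequalities and using $A=\sum_{s\in[n]}\mu_s-nb$, we obtain

$$A\ge0,\qquad a_s\ge-A/M,\qquad b\le1/n.\tag{4}$$

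Moreover, $\gamma b+A>0$, because $b=0$ implies $A=1$.

Let $s^*$ maximize $a_s$. We first show that all fast links $(s,j)$ with $s\ne s^*$ are blocked. By (4),

$$2a_s\le a_s+a_{s^*}\le A+nA/M\le4A/3.$$

Hence $a_s\le2A/3$ and $A-a_s\ge A/3$. As $2^{j+2}\ge8$, this gives

$$y_{(s,j)}\ge\gamma b-2A/3+8A/3=\gamma b+2A>A.$$

On the other hand, at least $H+1$ test links have $\hat h\le0$ by Lemma 9. These links and the main link have offset at most $A$. By (C1), we get $x^*\le x_0+A$, so $(s,j)$ is blocked.

Next, consider the fast links of $s^*$. Let

$$J:=\{j\in[n]\mid y_{(s^*,j)}\le2/n\},\qquad U:=\mu_{s^*}|J|/n\le1.$$

For $j\notin J$, comparing with the main link in Corollary 2 gives $\theta_{(s^*,j)}\ge(n-1)\cdot2/n\ge T$. So these links contribute nothing, and the expected contribution of all fast links is at most $\delta TU$.

It remains to show that the main link loses almost the same amount. With $B:=A-a_{s^*}$, we have

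$$y_{(s^*,j)}=(1+\gamma)b-\mu_{s^*}+2^{j+2}B .$$

For $j\in J$, this implies $2^{j+2}B\le\mu_{s^*}+2/n\le3/2$. Therefore $\sum_{j\in J}2^{j+2}B\le3$. This is clear for $B\le0$, and for $B>0$ the sum is at most twice its largest term. By (4), we also have $|J|(1+\gamma)b\le2$. Corollary 2 now yields

$$\theta_0\ge\frac\delta n\sum_{j\in J}\big(-y_{(s^*,j)}\big)\ge\frac\delta n\big(|J|\mu_{s^*}-5\big)=\delta\Big(U-\frac5n\Big).$$

So the main link contributes at most $[\delta-\theta_0]^+\le\delta(1-U+5/n)$ in every scenario. In total, the expected throughput is at most

$$\delta(1+\delta)U+\delta(1-U+5/n)\le\delta(1+6/n).\qquad∎$$

We are now ready to prove the main result.

*Proof of Theorem 8.* If $5/n<\varepsilon\le1/2$, then

$$\Big(\frac12+\varepsilon\Big)\cdot2\delta\Big(1-\frac2n\Big)=\delta\Big(1+2\varepsilon-\frac2n-\frac{4\varepsilon}n\Big)>\delta\Big(1+\frac6n\Big).$$

By Lemmas 10 and 11, the value returned by a $(1/2+\varepsilon)$-approximation algorithm exceeds $\delta(1+6/n)$ if and only if $G$ has a $k$-clique. If the algorithm returns a scheme, we evaluate it under the optimistic rule using (1). This does not decrease its value, and Lemma 11 still applies.

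The instance is constructed in time polynomial in $n$ and $N$. All its numerators and denominators are at most $2^{O(n)}N^{O(1)}$. For fixed $\varepsilon$, take $n:=\lfloor5/\varepsilon\rfloor+1$. Then the instance has size $N^{O(1)}$ even in unary, which proves the first statement.

For this choice we also have $r<d=k+O(1)$. An algorithm as in the second statement would therefore decide Clique in time $\psi'(k)N^{o(k)}$ for a computable $\psi'$. Chen, Huang, Kanj, and Xia [2] showed that this is impossible under ETH.

For the last statement, take $n:=N+21$. The instance has polynomial size in binary. Since $22\le d\le2n$, the value $\varepsilon:=11/d$ satisfies $5/n<\varepsilon\le1/2$. ∎

The reduction uses many links. It does not decide whether the exponent in Theorem 5 can be improved when $m$, rather than $d$ or $r$, is the parameter.

## 7 Full Information Revelation for Throughput Maximization

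In this section, we show that the constant $1/2$ in Theorem 8 is optimal.

**Theorem 12.** *For every instance and every selection of equilibria, $\mathrm{FI}\ge\mathrm{OPT}/2$.*

*Proof.* Fix a scenario $s$ and an equilibrium for the belief $\mathbf e_s$, so that $x_i=\tau_{i,s}$. We show that its throughput is at least half that of any flow in scenario $s$. If $\min_ix_i\ge T$, every flow has throughput $0$. Otherwise, with $p$ as in Lemma 1, there is a time $\hat\theta>0$ with $\hat\theta+p(\hat\theta)=T$.

Since $p$ is non-decreasing, the equilibrium uses only links with $x_i\le p(\hat\theta)$ up to time $\hat\theta$. On such a link, all flow that has entered by time $\hat\theta$ is released by time $\hat\theta+z_i(\hat\theta)/\nu_i=T-x_i$. So the equilibrium has throughput at least $u\hat\theta$.

An arbitrary flow releases a total of at most $u\hat\theta$ by time $\hat\theta$. Afterwards, flow released on link $i$ counts only during a period of length $[T-x_i-\hat\theta]^+=[p(\hat\theta)-x_i]^+$. Its throughput is therefore at most

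$$u\hat\theta+\sum_i\nu_i[p(\hat\theta)-x_i]^+=u\hat\theta+\sum_iz_i(\hat\theta)\le2u\hat\theta,$$

where the $z_i$ are the queues of the equilibrium. Taking the expectation over scenarios and signals completes the proof. ∎
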